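\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\d{\mathrm{d}}
\def\DD{\mathscr D}
\def\dom{\mathcal D}
\def\e{\mathrm{e}}
\def\H{\mathcal H}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\UU{\mathscr U}
\def\Z{\mathbb Z}
\def\tphi{\widetilde\varphi}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp decay estimates for unitary representations,\\
pointwise and in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richard and Tiedra de Aldecoa bounded the matrix coefficients of unitary operators by
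the speed at which normalised commutators $D_j$ converge to their limit $D$. They
obtained decay of higher order when $D_j=D$. We prove an estimate of arbitrary order
which does not need this equality. For group representations, we then show that the
pointwise decay exponent $s$ improves to $s+\min\{s,Q/p\}$ in $\mathrm L^p$-mean,
where $p\ge2$ and $Q$ is the growth degree of the group. This covers $\R$ and every
infinite finitely generated group, with an arbitrarily small loss when $Q=\infty$.
Examples on $\Z^Q$ and on free groups show that the exponents are optimal.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Consider a net $(U_j)$ of unitary operators in a Hilbert space $\H$, numbers
$\ell_j\to\infty$, and a self-adjoint operator $A$ such that $U_j\in C^1(A)$ and the
limit
\begin{equation}\label{eq_D}
D:=\slim_jD_j,\qquad D_j:=\tfrac1{\ell_j}[A,U_j]U_j^{-1},
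\end{equation}
exists. The matrix coefficients of $U_j$ then tend to zero on $\ker(D)^\perp$
\cite{Tie,RT19}. Richard and Tiedra de Aldecoa made this quantitative in
\cite[Thm.~2.1]{RT21}. For $\tphi,\psi\in\dom(A)$ they proved that
\begin{equation}\label{eq_RT1}
|\langle D\tphi,U_j\psi\rangle|\le\|(D-D_j)\tphi\|\,\|\psi\|+c\,\ell_j^{-1}.
\end{equation}
If moreover $D_j=D$ for all $j$, and $[A,D]=DB$ with $B\in C^{n-1}(A)$ commuting with
$D$, they proved for $\tphi,\psi\in\dom(A^n)$ that
\begin{equation}\label{eq_RT2}
|\langle D^n\tphi,U_j\psi\rangle|\le c\,\ell_j^{-n}.
\end{equation}

Related estimates for special commutation relations appear in \cite{GLS}. When
$D_j\ne D$, Mourre theory gives decay of high order if the commutator is positive and
regular enough \cite{JMP,HSS}. The optimal regularity of the resolvent of a unitary
operator in that theory is due to Kruse \cite{Kru}. The bootstrap of Forni and
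Ulcigrai \cite{FU}, put in abstract form by Simonelli \cite{Sim}, gives first order
decay from a control of $D-D_j$ in operator norm. In this paper, as in
\eqref{eq_RT1}, no positivity is assumed and $D-D_j$ is controlled only on individual
vectors.

Our results are as follows. In Section \ref{sec_nets} we set
$Y_j:=A+\ell_j(D-D_j)$ and show that
\begin{equation}\label{eq_intro1}
|\langle D^n\tphi,U_j\psi\rangle|
\le c\,\ell_j^{-n}\,\|\langle Y_j\rangle^n\tphi\|\,\|\langle A\rangle^n\psi\|
\end{equation}
(Theorem \ref{thm_point}). This contains \eqref{eq_RT1} and \eqref{eq_RT2}. The
hypothesis $D_j=D$ may be replaced by $[D,U_j]=0$, which is automatic for the
representations considered below. So the coefficients decay like $\ell_j^{-s}$, for
some $s\in(0,n]$, as soon as
\begin{equation}\label{eq_intro2}
\|Y_j^n\tphi\|=O(\ell_j^{n-s}).
\end{equation}
For $n=1$, this condition reads $\|(D-D_j)\tphi\|=O(\ell_j^{-s})$.

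The main result, Theorem \ref{thm_mean}, says that for a representation $\UU$ of a
group $X$ the same hypothesis forces a faster decay at most points. Let $\ell$ be the
length function of $X$, let $V(T)$ be the volume of the ball of radius $T$, and let
$\varphi,\psi$ be images under $D^n$ of vectors satisfying \eqref{eq_intro2}. If
$V(T)\asymp T^Q$ and $p\in[2,\infty)$, then
\begin{equation}\label{eq_intro3}
\bigg(\frac1{V(T)}\int_{T/2<\ell(x)\le T}
|\langle\varphi,\UU(x)\psi\rangle|^p\,\d x\bigg)^{1/p}
\le c\,T^{-s-\min\{s,\,Q/p\}},
\end{equation}
with an extra factor $\log T$ when $s=Q/p$. For every finitely generated group of
superpolynomial growth, the left-hand side is $O(T^{-2s+\delta})$ for all $\delta>0$.
For instance, for $X=\R$ or $\Z$ and in quadratic mean, a decay $t^{-s}$ with $s<1/2$
in \eqref{eq_RT1} becomes $t^{-2s}$, provided only that $D\in C^1(A)$. The decay
$t^{-n}$ in \eqref{eq_RT2} becomes $t^{-n-1/2}$.

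The proof compares two whole pieces of orbits instead of two vectors. A spectral
cut-off of a time operator separates distant pieces up to an error $T^{-s}$. This
error is multiplied by the norm of an averaging operator, which we bound by induction
on scales. Time operators were used for decay estimates by Miyamoto \cite{Miy} and
Arai \cite{Ara}, and ours is of the type studied in \cite{RT12}. The induction uses
Christ's cubes \cite{Chr} and a dyadic $TT^*$ decomposition, as is customary for
Strichartz estimates \cite{KT}.

Section \ref{sec_opt} shows that the pointwise exponent $s$ and the exponent in
\eqref{eq_intro3} cannot be increased. It also shows that the gain in the mean can
fail if $D$ has no regularity, or if $\psi$ is only in $\dom(A^n)$. We do not decide
whether the logarithm is needed for $p>2$, nor whether $\delta$ can be removed.
Section \ref{sec_app} contains applications.

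\bigskip\noindent
{\bf Notations:} $\N:=\{0,1,\dots\}$, $\N^*:=\N\setminus\{0\}$ and
$\langle\cdot\rangle:=(1+|\cdot|^2)^{1/2}$. Scalar products are linear in the first
argument. The letter $c$ denotes positive constants which may depend on the fixed
operators, vectors and exponents, but not on indices, radii or group elements. For
the classes $C^k(A)$ we refer to \cite[Ch.~5--6]{ABG}. In particular, a bounded
operator $Z$ is in $C^1(A)$ if and only if it preserves $\dom(A)$ and $[A,Z]$ is
bounded.

\section{Decay estimates for unitary representations}

\subsection{Nets of unitary operators}\label{sec_nets}

Assume that the limit \eqref{eq_D} exists. Since $\ell_jD_j=A-U_jAU_j^{-1}$ on
$\dom(A)$, the operator $D$ is symmetric and everywhere defined, hence bounded. So
$$
Y_j:=U_jAU_j^{-1}+\ell_jD=A+\ell_j(D-D_j)
\qquad\hbox{and}\qquad A_r:=A+rD,\quad r\in\R,
$$
are self-adjoint on $\dom(A)$. We write $\|\xi\|_{r,k}:=\|\langle A_r\rangle^k\xi\|$.
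For $n\in\N^*$ we use the following condition, taken from \cite{RT21}:
\begin{itemize}
\item[(H$_n$)] $D\in C^1(A)$ and $[A,D]=DB$ with $B\in C^{n-1}(A)$. If $n\ge2$, then
also $[D,B]=0$.
\end{itemize}

\begin{Lemma}[Uniformity in $r$]\label{lemma_r}
Assume {\rm(H$_n$)}, and let $1\le k\le n$ and $\gamma\in[0,n]$. Then
$A_rD^k=D^k(A_r+kB)$ on $\dom(A)$, and there is a constant $c$ independent of
$r\in\R$ such that
$$
\|(A_r+\gamma B)\xi\|_{r,k-1}\le c\,\|\xi\|_{r,k},\quad\xi\in\dom(A_r^k).
$$
\end{Lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. The identity follows from $[A_r,D]=DB$ and
$[D,B]=0$.

Set $B_0:=B$ and $B_{i+1}:=[A,B_i]$ for $i\le n-2$. We claim that all the $B_i$
commute with $D$. If $B_i$ does, the Leibniz rule gives $[D,B_{i+1}]=-[DB,B_i]$, and
this operator commutes with $D$. The bounded function
$t\mapsto\e^{itD}B_{i+1}\e^{-itD}$ thus has zero second derivative. So it is
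constant, and $[D,B_{i+1}]=0$.

It follows that $[A_r,B_i]=B_{i+1}$ for all $r$. Hence, for $l\le n-1$, the operator
$B$ preserves $\dom(A_r^l)$ and satisfies $A_r^lB=\sum_i\binom liB_iA_r^{l-i}$ there.
This gives the estimate.
\end{proof}

\begin{Theorem}[Pointwise decay]\label{thm_point}
Let $n\in\N^*$. If $n\ge2$, assume {\rm(H$_n$)}, and assume for each $j$ that
$D_j=D$ or $[D,U_j]=0$. Then there is a constant $c$ such that \eqref{eq_intro1}
holds for all $j$ with $\ell_j>0$, all $\tphi\in\dom(Y_j^n)$ and all
$\psi\in\dom(A^n)$.
\end{Theorem}

\begin{proof}
For $n=1$, the claim follows from the identity
$$
\ell_j\langle D\tphi,U_j\psi\rangle
=\langle Y_j\tphi,U_j\psi\rangle-\langle\tphi,U_jA\psi\rangle,
$$
which is the one behind \eqref{eq_RT1}. For $n\ge2$, we run the induction of
\cite{RT21} with two parameters. Let $1\le k\le n$, $\xi\in\dom(A_r^k)$ and
$\zeta\in\dom(A_{r'}^k)$. Since $(r-r')D=A_r-A_{r'}$, Lemma \ref{lemma_r} gives
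$$
(r-r')\langle D^k\xi,\zeta\rangle
=\langle D^{k-1}(A_r+(k-1)B)\xi,\zeta\rangle-\langle D^{k-1}\xi,A_{r'}\zeta\rangle.
$$
By induction on $k$ we get, uniformly in $r$ and $r'$,
$$
|r-r'|^k\,|\langle D^k\xi,\zeta\rangle|\le c\,\|\xi\|_{r,k}\,\|\zeta\|_{r',k}.
$$
If $D_j=D$, then $Y_j=A_0$ and $U_jAU_j^{-1}=A_{-\ell_j}$, and we take
$(\xi,\zeta,r,r')=(\tphi,U_j\psi,0,-\ell_j)$. If $[D,U_j]=0$, then
$U_j^{-1}Y_jU_j=A_{\ell_j}$, and we take
$(\xi,\zeta,r,r')=(U_j^{-1}\tphi,\psi,\ell_j,0)$.
\end{proof}

\subsection{Representations of groups}\label{sec_groups}

Let $X$ be a non-compact, second countable, locally compact group with identity $e$
and right Haar measure $\mu$, also written $\d x$. Let $\ell:X\to[0,\infty)$ be
symmetric, subadditive, and zero only at $e$. We assume that $X_r:=\{\ell\le r\}$ is
a compact neighbourhood of $e$ for $r\ge1$, and we set $V(r):=\mu(X_r)$. The metric
$d(x,y):=\ell(xy^{-1})$ is right invariant, and its balls are the sets $X_rz$. We
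also assume, for some $Q>0$:
\begin{itemize}
\item[(G)] For each $x\in X$ and each $k\in\N$ with $k\le\ell(x)$, there is $y\in X$
with $d(x,y)\le k$ and $\ell(y)\le\ell(x)-k$.
\item[(V$_Q$)] $V(r)\le c\,(r/R)^Q\,V(R)$ for $1\le r\le R$.
\end{itemize}
These conditions hold for $\R^Q$ with a norm. For an infinite finitely generated
group we always use a word length and the counting measure, so that (G) holds. If the
group is virtually nilpotent, then $V(r)\asymp r^Q$ for some $Q\in\N^*$ \cite{Bas}.
Otherwise $V(2r)/V(r)\to\infty$ as $r\to\infty$ \cite[Sec.~11]{BGT}, and (V$_Q$)
holds for every $Q$.

Let $S:=X$. When $X$ is $\R$ or $\Z$ and $\ell=|\cdot|$, we also allow
$S:=X\cap[0,\infty)$, so that only positive times enter the hypotheses. Let $\UU$ be
a strongly continuous unitary representation of $X$ in $\H$ with $\UU(x)\in C^1(A)$
for all $x$. We assume that $D_x:=\frac1{\ell(x)}[A,\UU(x)]\UU(x)^{-1}$ has a strong
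limit $D$ as $\ell(x)\to\infty$ in $S$. For $a,x\in S\setminus\{e\}$ with $ax\ne e$
one has
$$
\ell(ax)D_{ax}=\ell(a)D_a+\ell(x)\,\UU(a)D_x\UU(a)^{-1}.
$$
Dividing by $\ell(x)$ and taking the limit shows that $D$ commutes with $\UU$, as in
\cite[Prop.~2.3]{RT21}. We write $\varphi_x:=\UU(x)^{-1}\varphi$, so that
$$
\varphi_{xz}=\UU(z)^{-1}\varphi_x\qquad\hbox{and}\qquad
\langle\varphi_x,\psi_y\rangle=\langle\varphi,\UU(xy^{-1})\psi\rangle.
$$
Set $Y_x:=\UU(x)A\UU(x)^{-1}+\ell(x)D=\UU(x)A_{\ell(x)}\UU(x)^{-1}$. For $n\in\N^*$
and $s\in(0,n]$, define
$$
\DD_{n,s}:=\Big\{\tphi\in\bigcap_{x\in S}\dom(Y_x^n)\ \Big|\
\sup_{x\in S}\,\langle\ell(x)\rangle^{s-n}\|Y_x^n\tphi\|<\infty\Big\}.
$$
Thus $\DD_{1,s}$ contains every $\tphi\in\dom(A)$ with
$\|(D-D_x)\tphi\|\le c\,\ell(x)^{-s}$ on $S\setminus\{e\}$. If $D_x=D$ there, then
$\DD_{n,n}=\dom(A^n)$. Each $\tphi\in\DD_{n,s}$ satisfies
\begin{equation}\label{eq_moment}
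\|\tphi_x\|_{\ell(x),n}\le c\,\langle\ell(x)\rangle^{n-s},\quad x\in S.
\end{equation}

The following assumption is in force until the end of Section \ref{sec_groups}.

\begin{Assumption}\label{ass}
The vectors $\varphi,\psi$ belong to $D^n\DD_{n,s}$, and one of the following holds:
\begin{enumerate}
\item[(i)] condition {\rm(H$_n$)},
\item[(ii)] $n=1$, $s\le1/2$ and $D\in C^1(A)$.
\end{enumerate}
\end{Assumption}

\begin{Lemma}[Separation]\label{lemma_sep}
\
\begin{enumerate}
\item[(a)] For $\rho\ge1$ and $a\in\R$, there is an operator $0\le P\le1$ such that,
for all $x\in S$ with $\ell(x)\le3\rho$,
\begin{align*}
\|(1-P)\varphi_x\|&\le c\rho^{-s}\quad\hbox{if }\ell(x)\le a-\rho/4,\\
\|P\varphi_x\|&\le c\rho^{-s}\quad\hbox{if }\ell(x)\ge a+\rho/4.
\end{align*}
The same $P$ works for $\psi$, and $c$ is independent of $\rho$ and $a$.
\item[(b)] For $z,w\in X$ with $\rho:=d(z,w)\ge1$, there is an operator $0\le P\le1$
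such that
$$
\|(1-P)\varphi_x\|+\|P\psi_y\|\le c\rho^{-s},\quad x\in X_{\rho/4}z,~y\in X_{\rho/4}w.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\tau$ be a densely defined symmetric operator in a closed subspace
$\H_0\subset\H$. Then $\tau\oplus(-\tau)$ has equal deficiency indices, so it has a
self-adjoint extension $\widehat\tau$. Let $P$ be the compression to $\H_0\oplus0$ of
the spectral projection of $\widehat\tau$ on $(-a,\infty)$, extended by $0$ on
$\H_0^\perp$. For $\zeta\in\dom(\tau^n)$, the spectral theorem gives
\begin{equation}\label{eq_cheb}
\begin{aligned}
\|(1-P)\zeta\|&\le(4/\rho)^n\|(\tau+r)^n\zeta\|\quad\hbox{if }r\le a-\rho/4,\\
\|P\zeta\|&\le(4/\rho)^n\|(\tau+r)^n\zeta\|\quad\hbox{if }r\ge a+\rho/4.
\end{aligned}
\end{equation}
We construct $\tau$ from the operator $G:=DA+\frac12[A,D]=\frac12(DA+AD)$, which is
symmetric on $\dom(A)$. Write $\varphi=D^n\tphi$ with $\tphi\in\DD_{n,s}$.

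In case (i), let $\Pi$ be the orthogonal projection onto $\H_0:=\ker(D)^\perp$. Since
$G=D(A+B/2)$, we have
$$
\langle(A+B/2)\xi,D\zeta\rangle=\langle D\xi,(A+B/2)\zeta\rangle,
\quad\xi,\zeta\in\dom(A).
$$
So $\tau D\xi:=\Pi(A+B/2)\xi$ is well defined and symmetric on $D\dom(A)$, which is
dense in $\H_0$. By Lemma \ref{lemma_r},
$$
(\tau+r)D^k\xi=\Pi D^{k-1}\big(A_r+(k-\tfrac12)B\big)\xi,
\quad1\le k\le n,~\xi\in\dom(A).
$$
Iterating, we get $D^n\xi\in\dom(\tau^n)$ and
$\|(\tau+r)^nD^n\xi\|\le c\|\xi\|_{r,n}$ for $\xi\in\dom(A_r^n)$. Now take
$\xi=\tphi_x$ and $r=\ell(x)$, and use \eqref{eq_moment} and \eqref{eq_cheb}.

In case (ii), let $\H_0:=\H$ and $J:=D+i\rho^{-1/2}$. The formula
$\tau J\xi:=(J^*)^{-1}G\xi$ defines a symmetric operator on the dense set $J\dom(A)$.
Since $J^*J=D^2+\rho^{-1}$, we have
$$
(\tau+r)J\xi=(J^*)^{-1}\big(DA_r+\tfrac12[A,D]+r/\rho\big)\xi.
$$
As $\|(J^*)^{-1}D\|\le1$ and $\|(J^*)^{-1}\|\le\rho^{1/2}$, we obtain for
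$\ell(x)\le3\rho$ that
$$
\|(\tau+\ell(x))J\tphi_x\|\le c\rho^{1-s}+c\rho^{1/2}\le c\rho^{1-s}.
$$
We conclude with \eqref{eq_cheb} and the equality
$\|J\tphi_x-\varphi_x\|=\rho^{-1/2}\|\tphi\|$.

(b) Translating $z$ and $w$ on the right amounts to conjugating $P$ by a unitary
operator. If $S=X$, we translate $z$ to $e$ and use (a) with $a=\rho/2$. If $S$ is a
half-line, we translate $\{z,w\}$ to $\{\rho,2\rho\}$ and use (a) with $a=3\rho/2$,
replacing $P$ by $1-P$ when $z>w$.
\end{proof}

Fix $R\ge1$, and let $m$ be the integer with $8^{m-1}\le2R<8^m$. Lemma
\ref{lemma_cubes} provides finite Borel partitions of $X_R$ into \emph{cubes} of
generations $k=0,\dots,m$ with the following properties:
\begin{itemize}
\item[(C1)] Each partition refines the next one, and $X_R$ is the only cube of
generation $m$.
\item[(C2)] Each cube of generation $k$ lies within distance $2\cdot8^k$ of a point,
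called its centre.
\item[(C3)] Each cube of generation $k\ge2$ has measure at least $V(8^{k-2})$.
\end{itemize}
For $p\in[2,\infty)$ we set
$$
b_k(\varphi,p):=\max_\Omega\sup_{\|\xi\|\le1}
\bigg(\frac1{\mu(\Omega)}\int_\Omega|\langle\varphi_x,\xi\rangle|^p\,\d x\bigg)^{1/p}
\le\|\varphi\|,
$$
where $\Omega$ runs over the cubes of generation $k$ with positive measure. We also
set
$$
\theta_{j,k}:=\min\Big\{1,\frac{V(8^{j+3})}{V(8^{k-2})}\Big\},\qquad
\omega(R):=\begin{cases}R^{-\min\{s,\,Q/p\}}&\hbox{if }s\ne Q/p,\\
R^{-s}\log(2R)&\hbox{if }s=Q/p.\end{cases}
$$

\begin{Proposition}[Induction on scales]\label{prop_b}
The numbers $b_k:=b_k(\varphi,p)$ satisfy
\begin{equation}\label{eq_rec}
b_k^2\le c\,\theta_{0,k}^{2/p}+c\sum_{j<k}\theta_{j,k}^{2/p}\,8^{-js}\,b_j,
\quad2\le k\le m,
\end{equation}
with $c$ independent of $R$ and also of $p$. For fixed $p$, one has
$b_k\le c\,\omega(8^k)$ for all $k\le m$. In particular,
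\begin{equation}\label{eq_one}
\bigg(\frac1{V(R)}\int_{X_R}|\langle\varphi,\UU(x)\xi\rangle|^p\,\d x\bigg)^{1/p}
\le c\,\omega(R)\,\|\xi\|,\quad\xi\in\H,~R\ge1.
\end{equation}
\end{Proposition}

For $X=\R$ and $p=2$, bounds such as \eqref{eq_one} are usually deduced from the
uniform H\"older continuity of a spectral measure, see \cite{Las}.

\begin{proof}
Let $1/p+1/q=1$ and $Ff:=\int f(x)\varphi_x\,\d x$. By duality, $b_k$ is the best
constant in the inequality $\|Ff\|\le b_k\,\mu(\Omega)^{1/p}\|f\|_q$ for functions
$f$ supported in a cube $\Omega$ of generation $k$. Fix such $f$ and $\Omega$, with
$k\ge2$.

Call two cubes of generation $j$ \emph{distant} if the distance between their centres
is at least $8^{j+1}$. We sort the pairs $(x,y)\in\Omega^2$ by the largest generation
$j<k$ at which the cubes of $x$ and $y$ are distant. If there is no such generation,
then $d(x,y)\le12$. The pairs with a given value of $j$ form a disjoint union of
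products $\Omega'\times\Omega''$ of distant cubes of generation $j$, indexed by a
symmetric family $\mathcal F_j$. For these pairs the cubes of generation $j+1$ are
not distant, so
$$
d(x,y)\le8^{j+2}+4\cdot8^{j+1}\le8^{j+3}.
$$
By (C3), the cubes $\Omega''$ paired with a given $\Omega'$ therefore have total
measure at most $\theta_{j,k}\,\mu(\Omega)$.

Let $(\Omega',\Omega'')\in\mathcal F_j$, and let $f',f''$ be the restrictions of $f$
to these cubes. By (C2), Lemma \ref{lemma_sep}(b) applies to them, with
$\psi=\varphi$. It gives
\begin{align*}
|\langle Ff',Ff''\rangle|
&\le\|(1-P)Ff'\|\,\|Ff''\|+\|Ff'\|\,\|PFf''\|\\
&\le c\,8^{-js}\big(\|f'\|_1\|Ff''\|+\|Ff'\|\,\|f''\|_1\big)\\
&\le c\,8^{-js}\,b_j\,\mu(\Omega')^{1/p}\mu(\Omega'')^{1/p}\|f'\|_q\|f''\|_q.
\end{align*}
H\"older's inequality with exponents $p$, $p$ and $p/(p-2)$ yields
\begin{align*}
&\sum_{\mathcal F_j}\mu(\Omega')^{1/p}\mu(\Omega'')^{1/p}\|f'\|_q\|f''\|_q\\
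&\le\Big(\sum_{\mathcal F_j}\mu(\Omega'')\|f'\|_q^q\Big)^{1/p}
\Big(\sum_{\mathcal F_j}\mu(\Omega')\|f''\|_q^q\Big)^{1/p}
\Big(\sum_{\mathcal F_j}\|f'\|_q^q\|f''\|_q^q\Big)^{1-2/p}\\
&\le\big(\theta_{j,k}\,\mu(\Omega)\big)^{2/p}\|f\|_q^2.
\end{align*}
In the same way, the remaining pairs contribute to $\|Ff\|^2$ at most
$$
\|\varphi\|^2\iint_{\Omega^2\cap\{d\le12\}}|f(x)f(y)|\,\d x\,\d y
\le\|\varphi\|^2\big(\theta_{0,k}\,\mu(\Omega)\big)^{2/p}\|f\|_q^2.
$$
Adding all the contributions proves \eqref{eq_rec}.

By (V$_Q$) we have $\theta_{j,k}\le c\,8^{(j-k)Q}$. Set
$M_k:=\max_{i\le k}8^{iQ/p}b_i$. Then \eqref{eq_rec} and the trivial bounds on
$b_0,b_1$ give
$$
M_k^2\le c+c\,M_k\sum_{j<k}8^{j(Q/p-s)}.
$$
Hence $M_k\le c\sum_{j\le k}8^{j(Q/p-s)}$, which implies $b_k\le c\,\omega(8^k)$. The
case $k=m$ is \eqref{eq_one}.
\end{proof}

\begin{Theorem}[Decay in the mean]\label{thm_mean}
Let Assumption \ref{ass} hold, let $p\in[2,\infty)$, and set
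$$
\Phi(x):=\langle\varphi,\UU(x)\psi\rangle,\qquad
\mathcal M_p(T):=\bigg(\frac1{V(T)}\int_{X_T\setminus X_{T/2}}
|\Phi(x)|^p\,\d x\bigg)^{1/p},\quad T\ge2.
$$
\begin{enumerate}
\item[(a)] For all $g\in X$ and $1\le R\le\ell(g)/4$,
$$
\bigg(\frac1{V(R)^2}\int_{X_R}\int_{X_R}|\Phi(xgy^{-1})|^p\,\d x\,\d y\bigg)^{1/p}
\le c\,\ell(g)^{-s}\,\omega(R).
$$
\item[(b)] If $X$ is unimodular and $V(2r)\le c\,V(r)$ for $r\ge1$, then
$$
\mathcal M_p(T)\le c\,T^{-s}\,\omega(T).
$$
This applies to $\R^Q$ and to finitely generated virtually nilpotent groups of growth
degree $Q$.
\item[(c)] If $X$ is finitely generated and not virtually nilpotent, then for each
$\delta>0$
$$
\mathcal M_p(T)\le c_\delta\,T^{-2s+\delta}.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Take $P$ from Lemma \ref{lemma_sep}(b), with $z=g$ and $w=e$. For $x,y\in X_R$ we
have
$$
\Phi(xgy^{-1})=\langle\varphi_{xg},\psi_y\rangle
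=\langle(1-P)\varphi_{xg},\psi_y\rangle+\langle\varphi_x,\UU(g)P\psi_y\rangle.
$$
The vectors $(1-P)\varphi_{xg}$ and $\UU(g)P\psi_y$ have norm at most
$c\,\ell(g)^{-s}$. It remains to apply \eqref{eq_one} for $\psi$ to the first term at
fixed $x$, and \eqref{eq_one} for $\varphi$ to the second term at fixed $y$.

(b) We may assume that $T\ge16$. Let $R:=T/16$. By unimodularity, for all
$x,y\in X_R$,
$$
\int_{X_T\setminus X_{T/2}}|\Phi(z)|^p\,\d z
\le\int_{X_{2T}\setminus X_{T/4}}|\Phi(xgy^{-1})|^p\,\d g.
$$
The claim follows by averaging over $x,y$ and using (a).

(c) Here $S=X$, and (V$_Q$) holds with some $Q>sp$. We use the cubes of $X_T$, for
$T$ large. Proposition \ref{prop_b} gives
\begin{equation}\label{eq_bk}
b_k(\varphi,p)+b_k(\psi,p)\le c\,8^{-ks},\quad k\le m.
\end{equation}
Fix $K\in\N^*$ with $2^{-K}s<\delta$. Constants may now depend on $K$. Set
$$
\Delta:=\min_{m-5K<k\le m}\log\frac{V(8^{k-2})}{V(8^{k-3})},\qquad
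\widetilde p:=\max\Big\{p,\frac\Delta{s\log T}\Big\},
$$
and let $t:=8^{k-3}$ for a minimising $k$. Then $T/c\le t\le T/32$ and
$V(2t)\le\e^\Delta V(t)$.

We first show that
\begin{equation}\label{eq_large_p}
b_m(\psi,\widetilde p)\le c\,T^{-s+\delta}.
\end{equation}
If $\widetilde p=p$, this follows from \eqref{eq_bk}. Otherwise, for $m-5K<k\le m$
and $j\le k-6$, we have
$\theta_{j,k}^{2/\widetilde p}\le\e^{-2\Delta/\widetilde p}=T^{-2s}$. The constant in
\eqref{eq_rec} does not depend on the exponent. So the numbers
$\beta_k:=b_k(\psi,\widetilde p)\le\|\psi\|$ satisfy
$$
\beta_k^2\le c\,T^{-2s}+c\,T^{-s}\max_{k-5\le j<k}\beta_j,\quad m-5K<k\le m.
$$
By induction on $l=0,\dots,K$, we get $\beta_k\le c\,T^{-s(1-2^{-l})}$ for
$m-5(K-l)\le k\le m$. The case $l=K$ gives \eqref{eq_large_p}.

Next, let $N:=\lceil\log T\rceil$, and let $i$ be the largest integer such that
$r:=2\cdot8^i\le t/N$. Since $V(t+Nr)\le\e^\Delta V(t)$, one of the radii $u=t+lr$,
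$0\le l<N$, satisfies
\begin{equation}\label{eq_u}
V(u+r)\le\e^{\Delta/N}V(u)\le\e^{s\widetilde p}\,V(u),\qquad u+r\le2t\le T/16.
\end{equation}
Take $P$ from Lemma \ref{lemma_sep}(a), with $\rho=T/2$ and $a=T/4$, and set
$$
\zeta(z):=\UU(z)^{-1}P\psi_{z^{-1}},\qquad\xi(w):=\UU(w)(1-P)\varphi_w.
$$
Then $\|\zeta(z)\|\le c\,T^{-s}$ if $3T/8\le\ell(z)\le3T/2$, and
$\|\xi(w)\|\le c\,T^{-s}$ if $\ell(w)\le T/8$. For all $y,z\in X$ we have
$$
\Phi(y)=\langle\varphi_{yz^{-1}},\psi_{z^{-1}}\rangle
=\langle\varphi_y,\zeta(z)\rangle+\langle\xi(yz^{-1}),\psi_{y^{-1}}\rangle.
$$

For $y\in X_T\setminus X_{T/2}$, let $z_0$ be the centre of the cube of generation
$i$ containing $y$. Averaging the last identity over $z\in X_uz_0$ gives a
decomposition $\Phi(y)=\Phi_1(y)+\Phi_2(y)$. All the points $z$ involved satisfy
$\ell(yz^{-1})\le u+r\le T/16$, so the bounds on $\zeta$ and $\xi$ apply.

On each cube of generation $i$, the function $\Phi_1(y)$ is the scalar product of
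$\varphi_y$ with a fixed vector of norm at most $c\,T^{-s}$. By \eqref{eq_bk}, its
contribution to $\mathcal M_p(T)$ is at most
$$
c\,T^{-s}\,8^{-is}\le c\,T^{-2s}(\log T)^s.
$$
For the other term, Jensen's inequality gives
$$
|\Phi_2(y)|^{\widetilde p}\le\frac1{V(u)}\sum_{w\in X_{u+r}}
|\langle\xi(w),\psi_{y^{-1}}\rangle|^{\widetilde p}.
$$
We average this over $y$, using $X_T^{-1}=X_T$ and $p\le\widetilde p$. By
\eqref{eq_large_p} and \eqref{eq_u}, the contribution of $\Phi_2$ to
$\mathcal M_p(T)$ is at most
$$
c\,\bigg(\frac{V(u+r)}{V(u)}\bigg)^{1/\widetilde p}\,T^{-s}\,b_m(\psi,\widetilde p)
\le c\,T^{-2s+\delta}.
$$
The two bounds prove the claim.
\end{proof}

\subsection{Optimality}\label{sec_opt}

Fix $n\in\N^*$ and $\sigma>0$ with $\sigma\ne n$, and set $s:=\min\{\sigma,n\}$. The
next lemma builds an operator $A$ from a cyclic vector.

\begin{Lemma}\label{lemma_A}
Let $\UU$ be a unitary representation of an infinite finitely generated group, with
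cyclic vector $\varphi$. Let $E_k$ be the orthogonal projection onto the span of
$\{\varphi_y\mid\ell(y)\le k\}$, with $E_{-1}:=0$, and let
$A:=-\sum_{k\ge0}k(E_k-E_{k-1})$. Suppose that
\begin{equation}\label{eq_E}
\|E_k\varphi_x\|\le c\,(\ell(x)-k)^{-\sigma},\quad0\le k<\ell(x).
\end{equation}
Then $\UU(x)\in C^1(A)$ for all $x$, $D=1$ with $S=X$, and $\varphi\in\DD_{n,s}$. In
particular, Assumption \ref{ass}(i) holds with $\psi=\varphi$ and $B=0$.
\end{Lemma}

\begin{proof}
If $\ell(a)=1$, then $\UU(a)^{\pm1}$ maps $E_k\H$ into $E_{k+1}\H$. So $\UU(a)$ is
block tridiagonal, and it belongs to $C^1(A)$ with $\|[A,\UU(a)]\|\le2$. Hence
$\UU(x)\in C^1(A)$ and $\|D_x\|\le2$ for all $x\ne e$. Since
$\varphi_x\in E_{\ell(x)}\H$, a summation by parts gives
$$
\|(A+\ell(x))^n\varphi_x\|^2
\le2n\sum_{k<\ell(x)}(\ell(x)-k)^{2n-1}\|E_k\varphi_x\|^2
\le c\,\langle\ell(x)\rangle^{2n-2s}.
$$
In particular $\|(A+\ell(x))\varphi_x\|=o(\ell(x))$, by H\"older's inequality. For
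fixed $w\in X$, it follows that
$$
\ell(x)(1-D_x)\varphi_w=\UU(x)(A+\ell(x))\varphi_{wx}-A\varphi_w=o(\ell(x)).
$$
Thus $D=1$ by cyclicity, and the previous estimate says that $\varphi\in\DD_{n,s}$.
\end{proof}

\begin{Proposition}[Lower bounds]\label{prop_opt}
In each of the following cases, there are $\UU$, $A$ and $\varphi=\psi$ satisfying
Assumption \ref{ass} with $D=1$ and having the stated properties.
\begin{enumerate}
\item[(a)] Let $X=\Z^Q$, $\ell(x)=\max_i|x_i|$ and $g_k:=(2^k,0,\dots,0)$, and
prescribe radii $R_k\in[1,2^{k-2}]$ for $k\ge2$. Then for every $p\in[2,\infty)$,
$$
\Phi(g_k)\ge c\,\ell(g_k)^{-\sigma}\qquad\hbox{and}\qquad
\mathcal M_p(T)\ge c\,T^{-\sigma-\min\{\sigma,\,Q/p\}}.
$$
The mean in Theorem \ref{thm_mean}(a), taken at $(g_k,R_k)$, is at least
$c\,\ell(g_k)^{-\sigma}R_k^{-\min\{\sigma,\,Q/p\}}$. If $\sigma=Q/2$, then
$\mathcal M_2(2^k)\ge c\,k\,4^{-k\sigma}$.
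\item[(b)] Let $X$ be a free group of finite rank with its standard length. Then
$\Phi(x)=(1+\ell(x))^{-2\sigma}$ for all $x$.
\end{enumerate}
\end{Proposition}

For $s<n$ we have $\sigma=s$, so the exponents of Theorems \ref{thm_point} and
\ref{thm_mean} are attained. For $s=n$, we can take $\sigma$ arbitrarily close to $s$,
so they cannot be increased either.

\begin{proof}
(a) Let $u_k\in\ell^2(\Z^Q)$ be the characteristic function of
$\{0,\dots,2^{k+1}-1\}^Q$, divided by its norm. Let $j_k$ be the least integer with
$2^{j_k}\ge2R_k$ for $k\ge2$, and let $j_0=j_1=0$. Set
$$
\varphi:=\sum_{k\ge0}2^{-k\sigma}\big(u_k+\delta_{g_k}+u_{j_k}(\cdot-g_k)\big),
$$
and let $\UU$ be the regular representation restricted to the cyclic subspace of
$\varphi$. The function $\varphi$ is supported in $\N^Q$, and its restriction to
$\{\ell\ge r\}$ has norm at most $c\,r^{-\sigma}$.

If $\ell(y)\le k$, then $\varphi_y=\varphi(\cdot+y)$ is supported in
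$\{w\mid w_i\ge-k\}$ for each $i$. If $x_i=\ell(x)$, the restriction of $\varphi_x$
to this set has norm at most $c\,(\ell(x)-k)^{-\sigma}$, which gives \eqref{eq_E}.
The case $x_i=-\ell(x)$ follows, because
$\langle\varphi_{-x},\varphi_{-y}\rangle=\langle\varphi_x,\varphi_y\rangle$ for all
$x,y$, and hence $\|E_k\varphi_{-x}\|=\|E_k\varphi_x\|$. So Lemma \ref{lemma_A}
applies.

All the terms of $\Phi(z)=\sum_w\varphi(w)\varphi(w-z)$ are nonnegative, and
$\langle u_k,u_k(\cdot-z)\rangle\ge2^{-Q}$ for $\ell(z)\le2^k$. Therefore
$\Phi(z)\ge c\,\langle\ell(z)\rangle^{-2\sigma}$ for all $z$, and
$$
\Phi(g_k)\ge c\,2^{-k\sigma},\qquad
\Phi(g_k+z)\ge c\,2^{-k\sigma}R_k^{-\sigma}\quad\hbox{for }\ell(z)\le2R_k.
$$
Each set $X_T\setminus X_{T/2}$ contains some $g_k$, and the diagonal of $X_R^2$ has
relative measure at least $c\,R^{-Q}$. This proves the power lower bounds. Finally,
if $\sigma=Q/2$ and $z\in\{0,\dots,2^k\}^Q$, then
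$$
\Phi(z)\ge\sum_{j<k}2^{-(k+j)\sigma}\langle u_k,u_j(\cdot-z)\rangle=k\,4^{-k\sigma}.
$$

(b) For $t>0$ the function $\e^{-t\ell}$ is positive definite \cite{Haa}, so it is
the matrix coefficient of a unit vector $\varphi^t$. With
$\d\nu:=\Gamma(2\sigma)^{-1}t^{2\sigma-1}\e^{-t}\,\d t$, the function
$(1+\ell)^{-2\sigma}=\int_0^\infty\e^{-t\ell}\,\d\nu$ is then the matrix coefficient
of a cyclic vector $\varphi$.

Let $k<\ell(x)$, and let $x'$ be the point of length $k$ on the geodesic from $e$ to
$x$. Then $d(x,y)=\ell(x)-k+d(x',y)$ for $y\in X_k$. For
$\xi=\sum_{y\in X_k}a_y\varphi_y$ and $\xi^t:=\sum_{y\in X_k}a_y\varphi_y^t$, we have
$\int\|\xi^t\|^2\,\d\nu=\|\xi\|^2$, and so
$$
|\langle\varphi_x,\xi\rangle|
=\bigg|\int_0^\infty\e^{-t(\ell(x)-k)}\langle\varphi_{x'}^t,\xi^t\rangle\,\d\nu\bigg|
\le\big(1+2(\ell(x)-k)\big)^{-\sigma}\|\xi\|.
$$
This is \eqref{eq_E}, and Lemma \ref{lemma_A} applies.
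\end{proof}

\begin{Remark}
Theorem \ref{thm_mean} asks that both vectors lie in the range of $D^n$ and that $D$
have some regularity. Neither requirement can be dropped. To see this, let
$\H=\mathrm L^2(\R)$, $A=-i\partial_x$ and $\UU(t)=\e^{ith}$ with $h$ a real
Lipschitz function, so that $D_t=D=h'$.

(a) For $h(x)=\log(1+\e^x)$, condition (H$_n$) holds with $B=-i(1-h')$. For
$\delta>0$, the Schwartz function $\psi:=(h')^{(1-n)/2}h^{(n+\delta-1)/2}\e^{-h/2}$
satisfies
$$
\langle D^n\psi,\UU(t)\psi\rangle=\Gamma(n+\delta)(1+it)^{-n-\delta}.
$$
So the exponent $n$ does not improve in the mean when $\psi$ is only in $\dom(A^n)$.

(b) Take a measurable function $w:\R\to[1,2]$ whose restriction to $(0,1)$ is in no
Sobolev space $\mathrm H^\delta$ with $\delta>0$. Define $h$ by
$h^{-1}(\lambda)=\int_0^\lambda1/w$, and let $\psi\in C_{\rm c}^\infty(\R)$ equal $1$
on $[0,1]$. Then $\langle D\psi,\UU(t)D\psi\rangle$ is the Fourier transform of
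$w\,|\psi\circ h^{-1}|^2$. So $\mathcal M_2(T)$ is not $O(T^{-1/2-\delta})$ for any
$\delta>0$, although $\psi\in\DD_{1,1}$.
\end{Remark}

\section{Applications}\label{sec_app}

\subsection{Models with \texorpdfstring{$D_t=D$}{Dt=D}}

Suppose that the hypotheses of \eqref{eq_RT2} hold for the net $(\e^{-itH})_{t>0}$,
with $\ell_t=t$. Then $\DD_{n,n}=\dom(A^n)$. Theorem \ref{thm_mean}(b), with $Q=1$
and $p=2$, gives
$$
\int_T^{2T}\big|\langle\varphi,\e^{-itH}\psi\rangle\big|^2\,\d t\le c\,T^{-2n},
\quad\varphi,\psi\in D^n\dom(A^n),~T\ge1,
$$
whereas \eqref{eq_RT2} gives $c\,T^{1-2n}$. These hypotheses are verified in
\cite[Sec.~3]{RT21}, with the operator denoted there by $\widetilde A$, for the free
Dirac operator, the Stark Hamiltonian, fractional Laplacians, the horocycle flow and
adjacency matrices of admissible graphs, among others. The same improvement holds for
the powers of a unitary operator.

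\subsection{Skew products}

In this example $D_j\ne D$. Let $\T:=\R/2\pi\Z$, $\alpha\in\T$,
$N\in\Z\setminus\{0\}$ and $n\in\N^*$, and let $h$ be a real function in
$\mathrm W^{n,\infty}(\T)$. On the first Fourier mode in $y$, the Koopman operator of
the skew product $(x,y)\mapsto(x+\alpha,y+Nx+h(x))$ acts as
$$
(Uf)(x):=\e^{i(Nx+h(x))}f(x+\alpha),\quad f\in\mathrm L^2(\T).
$$

\begin{Proposition}
Fix $N$ and $h$. For almost every $\alpha$, all $\varphi,\psi\in\mathrm H^n(\T)$ and
all $\delta>0$, one has for $m,T\in\N^*$
$$
|\langle\varphi,U^m\psi\rangle|\le c\,m^{-n+1/2+\delta},\qquad
\bigg(\frac1T\sum_{T<m\le2T}|\langle\varphi,U^m\psi\rangle|^2\bigg)^{1/2}
\le c\,T^{-n+\delta}.
$$
\end{Proposition}

\begin{proof}
Let $A:=-i\partial_x$ and $S_mf:=\sum_{l=0}^{m-1}f(\cdot+l\alpha)$. Then
$U\in C^1(A)$ and $D_m=N+\frac1mS_mh'$. For irrational $\alpha$, the ergodic theorem
gives $D=N$. So (H$_n$) holds with $B=0$, and $Y_m=A-S_mh'$.

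For $1\le k\le n-1$, the function $h^{(k)}$ is Lipschitz with zero mean. For almost
every $\alpha$ and all $\varepsilon>0$, the points $(l\alpha)_{l<m}$ have discrepancy
$O(m^{-1+\varepsilon})$. Koksma's inequality then gives
$\|S_mh^{(k)}\|_\infty\le c\,m^\varepsilon$ (see \cite[Ch.~2]{KN} for both facts).

For the top derivative, Parseval's identity gives
$$
\frac1{2\pi}\int_\T\|S_mh^{(n)}\|_2^2\,\d\alpha=m\,\|h^{(n)}\|_2^2.
$$
Hence $\sum_{l\ge1}l^{-2}2^{-l}\|S_{2^l}h^{(n)}\|_2^2$ is finite for almost every
$\alpha$. Since $m\mapsto\|S_mh^{(n)}\|_2$ is subadditive, writing $m$ in base $2$
gives $\|S_mh^{(n)}\|_2\le c\,m^{1/2+\varepsilon}$.

For $f\in\mathrm H^n(\T)\subset\mathrm L^\infty(\T)$, the expansion of $Y_m^nf$
contains one constant multiple of $(S_mh^{(n)})f$. Each other term is a derivative of
$f$ of order at most $n$, multiplied by at most $n$ factors $S_mh^{(k)}$ with
$1\le k\le n-1$. Thus $\mathrm H^n(\T)\subset\DD_{n,s}$ for all $s\in(0,n-1/2)$. The
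claims follow from Theorems \ref{thm_point} and \ref{thm_mean}(b).
\end{proof}

In this example, \eqref{eq_RT2} does not apply unless $h$ is constant. With the same
bounds on the sums $S_mh'$, the estimate \eqref{eq_RT1} gives $m^{-1/2+\delta}$ for
$n=1$, and it never gives more than $m^{-1}$. For $n\ge2$, the regularity of the
resolvent which Mourre theory attaches to the class $C^n(A)$ \cite[Thm.~1.2]{Kru}
corresponds to the decay $m^{-n+1}$.

\appendix

\section{Dyadic cubes}

The construction below is that of \cite{Chr}. We include it because we use it without
any doubling condition.

\begin{Lemma}\label{lemma_cubes}
Let $X$ be as in Section \ref{sec_groups}, let $R\ge1$, and let $8^{m-1}\le2R<8^m$.
Then $X_R$ has finite Borel partitions satisfying {\rm(C1)--(C3)}.
\end{Lemma}

\begin{proof}
Set $N_{-1}:=X_R$. For $0\le k\le m$, let $N_k$ be a maximal subset of $N_{k-1}$
whose points are at mutual distances greater than $8^k$. These sets are finite,
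because $X_R$ is compact and $X_1$ is a neighbourhood of $e$. The set $N_m$ has a
single point.

Choose a Borel map $\pi_0:X_R\to N_0$ with $d(x,\pi_0(x))\le1$. For $k\ge1$, let
$\pi_k$ send each point of $N_{k-1}$ to a nearest point of $N_k$, which is at distance
at most $8^k$. The cubes of generation $k$ are the nonempty sets
$(\pi_k\circ\dots\circ\pi_0)^{-1}(z)$, with centres $z\in N_k$. Property (C1) is
clear, and (C2) follows from $\sum_{j\le k}8^j\le2\cdot8^k$.

Let $2\le k\le m$, $z\in N_k$ and $t:=8^{k-2}\le R$. If $x\in X_R$ and
$d(x,z)\le2t$, then the image $x'$ of $x$ in $N_{k-1}$ satisfies
$d(x',z)\le2\cdot8^{k-1}+2t<8^k/2$. So $\pi_k(x')=z$, and the cube with centre $z$
contains $X_R\cap X_{2t}z$. If $\ell(z)<t$, this set contains $X_t$. Otherwise (G)
gives a point $y$ with $d(z,y)\le t$ and $\ell(y)\le R-t$, and the set contains
$X_ty$. This proves (C3).
\end{proof}

\end{document}
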